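# Exact fluctuation scaling for chemical reactions in a critical lattice gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the stationary fluctuations of the second Schlögl reaction scheme in a well-mixed lattice gas with nearest-neighbor attraction, at the bicritical point where the kinetic bifurcation meets the critical point of phase separation. For mean-field interactions, Tiani and Täuber found that the particle number variance grows with the volume as $\Omega^\beta$, with $\beta=12/7$. We remove the mean-field approximation and prove that, whenever the equilibrium gas obeys hyperscaling, $\beta=6\delta/(3\delta+1)$, where $\delta$ is its critical isotherm exponent. On the square lattice this gives $\beta=45/23$ with no unproved assumption, together with the amplitude, the limit distribution $\propto\exp(-y^{46}/46)$, and its crossover form in all three kinetic parameters. On the cubic lattice, $\beta=3(5-\eta)/(8-\eta)\approx1.870$, provided the Ising exponent $\eta$ exists. The earlier values $3/2$ and $12/7$ correspond to $\delta=1$ and $\delta=2$.

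## Introduction

At the onset of chemical bistability, particle number fluctuations cease to be Gaussian. The standard example is the second Schlögl model [1], whose variance grows as $\Omega^{3/2}$ in a well-mixed ideal system of volume $\Omega$ [2]. Recent work has extended this picture to currents and entropy production [3,4]. The same exponent, with a quartic limit law, has been proved for a one-dimensional reaction-diffusion process with symmetric exclusion [5,6]. In these systems the medium that carries the reactions has no phase transition of its own.

Attractive forces supply such a transition, and Li and Nicolis observed that it can coincide with the kinetic bifurcation [7]. Tiani and Täuber [8] constructed a thermodynamically consistent master equation for this situation. After averaging the interaction over the volume, they obtained $\beta=12/7$ from a singular perturbation argument and confirmed it numerically. They left open the case of position-dependent interactions on a lattice. There the mean-field approximation fails, since the medium itself develops long-range correlations.

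In this letter, we solve the lattice problem for fast mixing, keeping the interactions exactly. We first define the model and express its stationary state through the canonical chemical potential. We then state a general scaling theorem and evaluate it in two and three dimensions. The main technical step is an estimate of the chemical potential at individual particle numbers that remains valid at criticality. Complete proofs are given in the Supplementary material.

## Reacting lattice gas and its critical isotherm

Particles of species X react with chemostatted species A and B according to

$$\mathrm{A+2X}\rightleftharpoons \mathrm{3X},\qquad \mathrm X\rightleftharpoons \mathrm B. \tag{1}$$

They occupy a cube $\Lambda\subset\mathbb Z^d$ with $\Omega=L^d$ sites. We put $\sigma_x=+1$ on occupied sites and $\sigma_x=-1$ on vacant ones, so that $n$ particles correspond to $M=\sum_x\sigma_x=2n-\Omega$. In units of $k_{\rm B}T$, the energy and canonical partition function are

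$$H=-J\sum_{\langle xy\rangle\subset\Lambda}\sigma_x\sigma_y,\qquad Z(n)=\sum_{\sigma:\,M=2n-\Omega}e^{-H(\sigma)}, \tag{2}$$

with $J\ge 0$. This describes excluded volume, nearest-neighbor attraction, and neutral walls. The canonical activity $a_n$ and chemical potential $2h_n$ are defined by

$$a_n=e^{2h_n}=Z(n-1)/Z(n), \tag{3}$$

with $a_n=0$ for $n\le0$. The critical point of phase separation lies at the Ising coupling $J=J_c$, density $1/2$, and activity $1$.

Let $m(h)$ be the infinite-volume Ising magnetization for the weight $e^{-H+hM}$. Let $m_+(r)$ be the zero-field magnetization at the center of a cube of radius $r$ surrounded by plus spins. Our equilibrium hypothesis is that, for some $1\le\delta<\infty$,

$$m(h)=h^{1/\delta+o(1)}\quad(h\downarrow0),\qquad m_+(r)\le r^{-d/(\delta+1)+o(1)}\quad(r\to\infty). \tag{4}$$

The second condition is a form of hyperscaling. We list below the cases in which (4) is known.

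## Chemical master equation with the exact free energy

We adopt the transition-state prescription of ref. [8]: a step that consumes $j$ particles has a rate proportional to $e^{F(n)-F(n-j)}$. Here, however, $F=-\ln Z$ is the exact free energy of (2).

Following refs. [7,8], we write the forward and backward constants as $3q$ and $1$ for the first reaction, and as $(3+\lambda)q^2$ and $(1+\lambda')q^3$ for the second. The rates for $n\to n\pm1$ are then

$$\begin{aligned}W_+(n)&=\Omega\left[3q\,a_na_{n-1}+(1+\lambda')q^3\right],\\ W_-(n)&=\Omega\left[a_na_{n-1}a_{n-2}+(3+\lambda)q^2a_n\right],\end{aligned} \tag{5}$$

except that $W_+(\Omega)=0$. The bicritical point is $J=J_c$, $q=1$, $\lambda=\lambda'=0$. It lies far from chemical equilibrium, since the reaction cycle has affinity $\ln9$.

The stationary distribution satisfies

$$\frac{P(n+1)}{P(n)}=\frac{W_+(n)}{W_-(n+1)}=\frac1{a_{n+1}}\,\frac{3q\,a_na_{n-1}+(1+\lambda')q^3}{a_na_{n-1}+(3+\lambda)q^2}. \tag{6}$$

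Set $x_n=\sqrt{a_na_{n-1}}/q$. For $n\ge2$, the right-hand side equals $R(x_n)\sqrt{a_na_{n-1}}/a_{n+1}$, where

$$R(x)=1-\frac{(x-1)^3+\lambda(x-1)+\lambda-\lambda'}{x^3+(3+\lambda)x}. \tag{7}$$

The factors that multiply $R$ telescope, so that exactly

$$P(n)\propto\frac1{a_n\sqrt{a_{n-1}}}\prod_{j=2}^{n-1}R(x_j),\qquad n\ge2. \tag{8}$$

## Particle number variance at the bicritical point: general result

Define the scales $h_\Omega$, $N_\Omega$ and the rescaled particle number $y$ by

$$\Omega\,m(h_\Omega)\,h_\Omega^3=1,\qquad N_\Omega=\frac1{2h_\Omega^3},\qquad y=\frac{n-\Omega/2}{N_\Omega}. \tag{9}$$

Throughout, $\Omega$ is large, and $c,C$ denote positive constants independent of $\Omega$ and $n$.

**Theorem.** *Assume (4).*

*(i) At $q=1$, $\lambda=\lambda'=0$, one has $cN_\Omega^2\le\operatorname{Var}n\le CN_\Omega^2$. Consequently,*

$$\operatorname{Var}n=\Omega^{\beta+o(1)},\qquad \beta=\frac{6\delta}{3\delta+1}. \tag{10}$$

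*(ii) Suppose also that $m(h)/h^{1/\delta}\to B\in(0,\infty)$. For fixed real $\alpha_0,\alpha_1,\alpha_2$, let*

$$\ln q=2\alpha_0h_\Omega,\qquad\lambda=4\alpha_1h_\Omega^2,\qquad\lambda-\lambda'=8\alpha_2h_\Omega^3. \tag{11}$$

*Then $y$ converges in distribution, and with all moments, to the law with density proportional to $e^{-V(y)}$, where*

$$V(y)=\int_0^y\left[f(u)^3+\alpha_1f(u)+\alpha_2\right]du,\qquad f(u)=\operatorname{sgn}(u)|u|^\delta-\alpha_0. \tag{12}$$

*When all $\alpha_i$ vanish, $V(y)=|y|^p/p$ with $p=3\delta+1$, and*

$$\lim_{\Omega\to\infty}\frac{\operatorname{Var}n}{(B\Omega)^\beta}=\frac{p^{2/p}\,\Gamma(3/p)}{4\,\Gamma(1/p)}. \tag{13}$$

Appendix D shows that the theorem also holds for a spatial model with strictly local reactions and Kawasaki hopping, when the hopping rate is sent to infinity before $\Omega$.

The mechanism is visible in (7) and (8). At the bifurcation, the restoring force is cubic in the chemical potential. On the critical isotherm, the chemical potential is itself a power $\delta$ of the density deviation. The effective potential therefore has degree $3\delta+1$.

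The difficulty is that (8) involves the *increments* of $\ln Z(n)$. The usual equivalence of ensembles only controls $\Omega^{-1}\ln Z(n)$, and the finite-volume free energy need not be convex. To state the estimate we need, let $m_L(h)$ be the grand-canonical mean of $M/\Omega$ in $\Lambda$, and define $\hat h_n$ by $m_L(\hat h_n)=2n/\Omega-1$.

**Proposition.** *Assume (4), and fix $\rho\in(0,1/2)$ and $\varepsilon\in(0,1/3)$. Uniformly in the bulk range $\rho\Omega\le n\le(1-\rho)\Omega$,*

$$|h_n-\hat h_n|\le C\,\Omega^{-1/3+\varepsilon}. \tag{14}$$

Since $h_\Omega=\Omega^{-\delta/(3\delta+1)+o(1)}$ and $\delta/(3\delta+1)<1/3$, this error is $o(h_\Omega)$ for small $\varepsilon$.

## Particle number variance at the bicritical point: explicit exponents

*Square lattice.* At $J_c=\frac12\ln(1+\sqrt2)$, the ratio $m(h)/h^{1/15}$ converges to a constant $B\in(0,\infty)$ (ref. [9], theorem 4, sharpening ref. [10]). Moreover, $m_+(r)\le Cr^{-1/8}$ [11]. Since $2/(15+1)=1/8$, both parts of the theorem apply. At the bicritical point,

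$$\operatorname{Var}n=[1+o(1)]\,\frac{46^{1/23}\,\Gamma(3/46)}{4\,\Gamma(1/46)}\,(B\Omega)^{45/23}, \tag{15}$$

and the limit density is proportional to $\exp(-y^{46}/46)$. The exponent $45/23\approx1.957$ exceeds $12/7\approx1.714$. It also exceeds the value $15/8$ for the critical lattice gas in equilibrium with a single reservoir. The three windows in (11) have widths $\Omega^{-15/46}$, $\Omega^{-15/23}$ and $\Omega^{-45/46}$.

*Cubic lattice.* A recent preprint of Li, Mei and Xia (ref. [12], corollary 1.2) shows the following. If the critical two-point function decays as $|x|^{-1-\eta+o(1)}$, then $\delta$ exists, $3/(\delta+1)=(1+\eta)/2$, and $m_+(r)=r^{-3/(\delta+1)+o(1)}$. This is (4). Hence, provided $\eta$ exists,

$$\beta=\frac{3(5-\eta)}{8-\eta}. \tag{16}$$

The bootstrap estimate $\eta\approx0.0363$ [13] gives $\beta\approx1.870$.

*Above the critical temperature.* For $J<J_c$, the susceptibility is finite and $m_+(r)$ decays exponentially [14]. The theorem applies with $\delta=1$, so the ideal exponent $3/2$ persists for every $J<J_c$.

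*Mean-field interactions.* The model of ref. [8] is (5) on all $n\ge0$, with $a_n=(n/\Omega)e^{w(n-1)/\Omega}$, $w<0$, and bicritical value $q=1/(e|w|)$. Writing $u=|w|n/\Omega-1$, we find

$$\ln(a_n/q)=\ln(1+u)-u+|w|/\Omega.$$

The activity has a quadratic maximum at $u=0$, which is a spinodal point. Because $a_n\to0$ as $n\to\infty$, the ratio (6) diverges and no normalizable stationary state exists. Ref. [8] noted the divergence of the moments and restricted them to $u\le0$.

On that range, the argument of appendix C applies directly to the explicit $a_n$. The restricted distribution is asymptotically proportional to $\exp[-\Omega|u|^7/(224|w|)]$, and its variance is of order $\Omega^{12/7}$. Thus $12/7$ is the one-sided case $\delta=2$ of (10).

With excluded volume, the mean-field gas has a true critical point. For $H=-M^2/2\Omega$, eq. (3) gives $h_n=\operatorname{artanh}(M/\Omega)-M/\Omega+O(1/\Omega)$ in the bulk. Appendix C then applies with $\delta=3$ and $B=3^{1/3}$, and yields $\beta=9/5$.

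## Conclusions and prospects

In a well-mixed Schlögl system, the critical isotherm of the medium determines the fluctuations at the kinetic bifurcation. For short-range attraction in two dimensions, this gives the exact exponent $45/23$ and the full scaling distribution. In three dimensions the result is conditional on the existence of $\eta$ and relies on ref. [12].

All our statements concern fast mixing. They extend to finite hopping rates that grow sufficiently quickly with $\Omega$, but we have no quantitative bound on the growth required. At a fixed hopping rate the reactions can alter the long-distance correlations, and our argument does not apply. The crossover between these regimes remains to be determined.

## Supplementary material

### Appendix A: Equilibrium facts and two lemmas

Write $\mathbb P_h$ and $\langle\cdot\rangle_h$ for the measure on $\Lambda$ with weight $e^{-H+hM}$. Let $\mathcal N$ be the particle number and $p_h(n)=\mathbb P_h(\mathcal N=n)$. By (3),

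$$p_h(n-1)/p_h(n)=e^{2(h_n-h)}. \tag{A1}$$

We use three standard Ising inequalities [15].

- *FKG:* local magnetizations increase with the fields and boundary spins.
- *Griffiths:* with free boundaries and fields in $[0,h]$, local magnetizations lie in $[0,m(h)]$.
- *GHS:* $m(h)$ is concave for $h\ge0$.

Ding, Song and Sun [16] proved that the difference between the magnetizations at a site under plus and minus boundary conditions is largest when the external field vanishes. Together with FKG, this has the following consequence. If a cube of radius $r$ centered at $x$ carries a field $h\ge0$, then for any boundary condition on that cube,

$$\langle\sigma_x\rangle\ge m(h)-2m_+(r). \tag{A2}$$

The first lemma turns an approximate Gaussian law into a lower bound on the probability near the mean.

**Lemma 1.** *Let $X\in\{0,\dots,\Omega\}$ have mean $n$ and standard deviation $\varsigma>0$. Suppose its distribution function differs from that of the corresponding Gaussian by at most $g/\varsigma$, where $g\ge1$. Then $\mathbb P(|X-n|\le10g)\ge1/\Omega$.*

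*Proof.* If $\varsigma\le5g$, Chebyshev's inequality gives probability at least $3/4$. Otherwise $10g/\varsigma<2$, and the Gaussian mass of the interval is at least $4g/\varsigma$. Subtracting the two endpoint errors leaves at least $2g/\varsigma\ge1/\Omega$. ∎

The second lemma turns such a lower bound into an estimate of ratios. Fix $\kappa>0$. Call $p$ a *Bernoulli mixture* if $p=\sum_\tau\nu_\tau\pi_\tau$, where $\nu_\tau\ge0$ and $\sum_\tau\nu_\tau\le1$. Each $\pi_\tau$ must be the law of an integer plus a sum of between $\Omega/3$ and $\Omega$ independent Bernoulli variables with parameters in $[\kappa,1-\kappa]$.

For bounded $h$, conditioning on one of the two sublattices shows that $p_h$ is such a mixture. Conditioning of this kind is a classical device in local limit theorems for Gibbs measures [17].

**Lemma 2.** *Let $p$ be a Bernoulli mixture with $p(k)\ge e^{-K}$, where $K\ge\ln\Omega$. If $\theta=\sqrt{K/\Omega}+|n-k|/\Omega$ is smaller than a constant depending on $\kappa$, then*

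$$p(n)\ge e^{-C\Omega\theta^2},\qquad\left|\ln\frac{p(n-1)}{p(n)}\right|\le C\theta.$$

*Proof.* Let $n_\tau$ be the mean of $\pi_\tau$. Hoeffding's inequality gives

$$\pi_\tau(j)\le e^{-2(j-n_\tau)^2/\Omega}. \tag{A3}$$

We also claim that, for $|j-n_\tau|\le c\Omega$,

$$\left|\ln\frac{\pi_\tau(j-1)}{\pi_\tau(j)}\right|\le C\,\frac{|j-n_\tau|+1}{\Omega}. \tag{A4}$$

To see this, call the logarithm $s$, and consider the tilted law proportional to $\pi_\tau(i)e^{si}$. It is again a Bernoulli sum, hence log-concave, and it gives equal weight to $j-1$ and $j$. Thus $j$ is a mode. By Darroch's theorem [18], the mean of a Bernoulli sum lies within $1$ of any mode. The tilted mean increases with $s$, and its derivative is a variance that is at least $c'\Omega$ for $|s|\le1$. For $c$ small this forces $|s|\le1$ and gives (A4).

By (A3), the terms with $|k-n_\tau|>\sqrt{\Omega K}$ contribute at most $e^{-2K}\le p(k)/2$ to $p(k)$. For each remaining term, multiplying the ratios (A4) between $k$ and $n$ gives $\pi_\tau(n)\ge\pi_\tau(k)e^{-C\Omega\theta^2}$. Hence $p(n)\ge e^{-K'}$ with $K'=C'\Omega\theta^2\ge K$.

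Next, the terms with $|n-n_\tau|>\sqrt{\Omega K'}+1$ contribute at most $e^{-2K'}\le p(n)/\Omega$ to each of $p(n)$ and $p(n-1)$. For all other terms, (A4) gives $\pi_\tau(n-1)/\pi_\tau(n)=e^{O(\theta)}$. Summing, we obtain $p(n-1)/p(n)=e^{O(\theta)}+O(1/\Omega)$. Since $\theta\ge\Omega^{-1/2}$, the lemma follows. ∎

### Appendix B: Canonical chemical potential at criticality

We prove the proposition. For $n$ in the bulk, $\hat h_n$ is bounded, because the neighbors of a spin exert a field of at most $2dJ$. Put $h_*=\Omega^{-2/3}$. We shall find a field $h$ and an integer $k$ such that

$$|h-\hat h_n|\le h_*,\qquad|k-n|\le C\Omega^{2/3}\ln\Omega,\qquad p_h(k)\ge e^{-C\Omega^{1/3+\varepsilon}}. \tag{B1}$$

Lemma 2 then applies with $\theta\le C\Omega^{-1/3+\varepsilon/2}$, and (A1) gives (14).

**Case 1: $|\hat h_n|\ge h_*$.** Take $h=\hat h_n$, so that $\mathcal N$ has mean $n$. By the Lee–Yang theorem [19], the zeros of its generating function lie on the circle of radius $e^{-2h}$. Their distance from $1$ is therefore at least $ch_*$.

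We now use a theorem of Michelen and Sahasrabudhe (ref. [20], theorem 1.2, sharpening ref. [21]). If the generating function of a variable in $\{0,\dots,\Omega\}$ has no zeros within a distance $\gamma\in(0,1)$ of $1$, its distribution function is within $C\ln\Omega/(\gamma\varsigma)$ of the Gaussian one.

Lemma 1 thus applies with $g=C\Omega^{2/3}\ln\Omega$. Some $k$ within $10g$ of $n$ has $p_h(k)\ge\Omega^{-3}$, which proves (B1).

**Case 2: $|\hat h_n|<h_*$.** Here the zeros may be too close to $1$. We take $h=0$ and construct configurations with nearly $n$ particles from conditionally independent blocks.

*Scales.* Define

$$\ell=\lfloor L^{2/3}\rfloor,\qquad r=\lfloor\ell/4\rfloor,\qquad T=\Omega\,m(h_*)+1/h_*,$$

and let $\bar h$ solve $\bar h\,m(\bar h)=\Omega^{-2/3+\varepsilon}$. Then $\ell^d\le\Omega^{2/3}\le T$, and Griffiths' inequality gives $|2n-\Omega|\le T$. By (4),

$$m(\bar h)=\Omega^{-\frac{2/3-\varepsilon}{\delta+1}+o(1)},\qquad m(h_*)=\Omega^{-\frac2{3\delta}+o(1)},\qquad m_+(r)\le\Omega^{-\frac{2/3}{\delta+1}+o(1)}.$$

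Since $\delta\ge1$, it follows that

$$m_+(r)=o\big(m(\bar h)\big),\qquad T=o\big(\Omega\,m(\bar h)\big),\qquad\bar hT\le\Omega^{1/3+\varepsilon}. \tag{B2}$$

*Blocks.* Pack pairwise non-adjacent cubes of side $\ell$ into $\Lambda$, covering a fixed positive fraction of it. Let $A$ be the set of sites whose surrounding cube of radius $r$ lies within one block, so that $|A|\ge c\Omega$. Put $M'=\sum_{x\notin A}\sigma_x$, and let $\tau$ denote the spins outside all blocks.

Jensen's inequality, spin-flip symmetry and Griffiths' inequality give

$$e^{h_*\langle|M'|\rangle_0}\le2\langle e^{h_*M'}\rangle_0\le2e^{\Omega h_*m(h_*)}.$$

Hence $\langle|M'|\rangle_0\le T$, and likewise $\langle|M|\rangle_0\le T$. By Markov's inequality, with $\mathbb P_0$-probability at least $1/2$,

$$|\langle M'\mid\tau\rangle_0|\le4T,\qquad|\langle M\mid\tau\rangle_0|\le4T. \tag{B3}$$

*Adjusting the mean.* Fix $\tau$ satisfying (B3). Apply (A2) to the sites in $A$, and FKG monotonicity in the field to the others. By (B2),

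$$\langle M\mid\tau\rangle_{\bar h}\ge|A|\left[m(\bar h)-2m_+(r)\right]-4T>T.$$

In the same way, $\langle M\mid\tau\rangle_{-\bar h}<-T$. By continuity, there is a field $s=s(\tau)\in[-\bar h,\bar h]$ with $\langle\mathcal N\mid\tau\rangle_s=n$.

Under $\mathbb P_s(\cdot\mid\tau)$, the particle numbers of the blocks are independent and bounded by $\ell^d$. The Berry–Esseen theorem bounds the distance from the Gaussian distribution function by $C\ell^d/\varsigma$. By lemma 1, the event $G=\{|\mathcal N-n|\le C\Omega^{2/3}\}$ has $\mathbb P_s(G\mid\tau)\ge1/\Omega$.

*Removing the field.* On $G$ we have $|M|\le CT$. By Jensen's inequality and (B3), the likelihood ratio on $G$ satisfies

$$\frac{\mathbb P_0(\sigma\mid\tau)}{\mathbb P_s(\sigma\mid\tau)}=e^{-sM}\langle e^{sM}\mid\tau\rangle_0\ge e^{-C\bar hT}.$$

Averaging over the $\tau$ that satisfy (B3) and using (B2), we get

$$\mathbb P_0(G)\ge(2\Omega)^{-1}e^{-C\Omega^{1/3+\varepsilon}}.$$

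As $\mathcal N$ takes at most $\Omega+1$ values, one of them satisfies (B1). ∎

### Appendix C: Limit distribution and variance

**Nearly empty or full lattices.** Adding a particle changes $H$ by at most $4dJ$. Counting pairs of configurations that differ by one particle gives

$$e^{-4dJ}\le a_n\,\frac{\Omega-n+1}{n}\le e^{4dJ}. \tag{C1}$$

The last fraction in (6) lies between two positive constants. We can therefore fix $\rho$ so small that, outside the bulk, $P(n)$ decreases by a factor of at least $2$ with each step away from $\Omega/2$. Inside the bulk, (C1) bounds $x_n$ and the prefactor in (8) above and below.

**Finite-volume isotherm.** Put $m_\Omega=m(h_\Omega)=\Omega^{-1/(3\delta+1)+o(1)}$, and now take $r=\lfloor L^{3/4}\rfloor$. By (4), $m_+(r)=o(m_\Omega)$, because $3/[4(\delta+1)]>1/(3\delta+1)$. Griffiths' inequality and (A2) give, for $h\ge0$,

$$(1-Cr/L)\left[m(h)-2m_+(r)\right]\le m_L(h)\le m(h).$$

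By concavity and monotonicity, $m(th_\Omega)\ge\min(t,1)\,m_\Omega$. Hence, for every fixed $t>0$,

$$m_L(th_\Omega)/m(th_\Omega)\to1. \tag{C2}$$

Finally, (9) and (14) give

$$m_L(\hat h_n)=y\,m_\Omega,\qquad h_n=\hat h_n+o(h_\Omega), \tag{C3}$$

uniformly in the bulk.

**Proof of (i).** The field $\hat h_n$ has the sign of $y$. By (C2), $|\hat h_n|\le h_\Omega$ for $|y|\le1/2$. By concavity, $m_L(2h_\Omega)\le2m_\Omega$, so $|\hat h_n|\ge2h_\Omega$ for $|y|\ge2$.

At the parameters of part (i),

$$\ln x_n=h_n+h_{n-1},\qquad1-R(x)=\frac{(x-1)^3}{x^3+3x}.$$

Recall that $h_\Omega^3=1/(2N_\Omega)$. In the bulk, one step away from $\Omega/2$ therefore changes the logarithm of the product in (8) by

- at most $o(1/N_\Omega)$ everywhere;
- at least $-C/N_\Omega$ for $|y|\le1/3$;
- at most $-c/N_\Omega$ for $|y|\ge3$.

Let $n_0=\lfloor\Omega/2\rfloor$. These bounds give $P(n)\ge cP(n_0)$ for $|y|\le1/3$, and hence $P(n_0)\le C/N_\Omega$. Together with the decay outside the bulk, they also give

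$$P(n)\le\frac C{N_\Omega}\,e^{-c|y|}\qquad\text{for all }n. \tag{C4}$$

This implies $\operatorname{Var}n\le CN_\Omega^2$. It also implies that no interval of length $c'N_\Omega$ carries more than half the probability, for $c'$ small. Thus $\operatorname{Var}n\ge cN_\Omega^2$. Since $N_\Omega=\Omega^{3\delta/(3\delta+1)+o(1)}$, we obtain (10).

**Proof of (ii).** Now (C2) reads $m_L(th_\Omega)/m_\Omega\to t^{1/\delta}$. The function $m_L$ is odd and increasing, so we may invert this relation. With (C3),

$$h_n/h_\Omega\to\operatorname{sgn}(y)|y|^\delta$$

uniformly for bounded $y$. Thus $x_n-1=2h_\Omega[f(y)+o(1)]$, and the prefactor in (8) tends to $1$. Inserting (11) into (7) yields

$$-\ln R(x_n)=\frac{f(y)^3+\alpha_1f(y)+\alpha_2+o(1)}{N_\Omega}.$$

The logarithm of the product in (8) is a Riemann sum, so $P(n)/P(n_0)\to e^{-V(y)}$ uniformly for bounded $y$.

For bulk $n$ with $|y|\ge Y$, monotonicity of $\hat h_n$ gives $\operatorname{sgn}(y)h_n\ge Y^\delta h_\Omega/2$. For a sufficiently large fixed $Y$, the cubic term in (7) dominates there. Each outward step again lowers the logarithm of the product by at least $c/N_\Omega$, so (C4) still holds. Dominated convergence gives convergence of the distribution and of all moments.

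The density proportional to $e^{-|y|^p/p}$ has mean zero and second moment $p^{2/p}\Gamma(3/p)/\Gamma(1/p)$. Since $4N_\Omega^2/(B\Omega)^\beta\to1$, this proves (13). ∎

### Appendix D: Local reactions with fast Kawasaki hopping

**Model.** Particles hop to vacant neighboring sites at rates $D\min(1,e^{-\Delta H})$. A *cell* consists of three consecutive sites along the first axis. It is in state $j$ if its first $j$ sites are occupied and the others are vacant.

In each cell, the reactions (1) are the transitions $2\rightleftharpoons3$ and $1\rightleftharpoons0$. Each occurs at its rate constant from the main text, multiplied by $e^{H(\sigma)-H(\sigma^\circ)}$, where $\sigma^\circ$ is $\sigma$ with the cell emptied. These rates are local, and each reaction obeys generalized detailed balance.

**Fast hopping.** Let $D\to\infty$ at fixed $\Omega$. Every limit point of the stationary measure is invariant under hopping, and is therefore canonical at each $n$. The probability fluxes between $n$ and $n+1$ balance for every $D$, and so also in the limit.

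Let $v(n)$ be the canonical mean fraction of empty cells, and put $\tilde Z(n)=v(n)Z(n)$. The canonical average of a rate out of state $j$, per cell, is its rate constant times $\tilde Z(n-j)/Z(n)$. Hence

$$\frac{P(n+1)}{P(n)}=\frac1{a_{n+1}}\,\frac{3q\,\tilde Z(n-2)+(1+\lambda')q^3\,\tilde Z(n)}{\tilde Z(n-2)+(3+\lambda)q^2\,\tilde Z(n)}. \tag{D1}$$

The last fraction lies between positive constants, so the decay outside the bulk is unchanged. In the bulk, $v(n)P(n)$ satisfies (6) with $a_n$ replaced by $\tilde a_n=\tilde Z(n-1)/\tilde Z(n)$. Appendix C therefore applies once we check three facts.

*First, $\frac12\ln\tilde a_n$ obeys (14).* The sequence $\tilde p_h(n)=v(n)p_h(n)$ is the average over cells of $\mathbb P_h(\mathcal N=n,\ \text{cell empty})$. Conditioning on a sublattice and on the cell shows that it is a Bernoulli mixture. Emptying a cell changes a weight by a bounded factor, so $p_h(k)\le C\sum_{j=0}^3\tilde p_h(k-j)$. Thus (B1) holds for $\tilde p_h$ with $k$ shifted by at most $3$, and lemma 2 applies.

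*Second, $v(n)\ge c$ in the bulk.* For bounded $h$, each cell is empty with probability at least a positive constant, whatever the other spins. Consider $c\Omega$ disjoint cells. A binomial tail bound shows that the fraction of empty cells falls below a small constant with probability at most $e^{-c\Omega}$. By (B1) and lemma 2, $p_h(n)\ge e^{-o(\Omega)}$. That event therefore remains negligible after conditioning on $\mathcal N=n$.

*Third, $v(n)$ tends to a constant, uniformly for bounded $y$.* Since $m_+(r)\to0$, the zero-field Gibbs state is unique. The large deviation principle for Gibbs fields [22] then bounds by $e^{-c\Omega}$ the $\mathbb P_0$-probability of any fixed deviation of the empty-cell fraction from its infinite-volume mean. For bounded $y$, (C3) and $m_L(h)\ge\tanh h$ for $h\ge0$ show that the field in (B1) tends to zero. Hence $p_0(n)\ge e^{-o(\Omega)}$, and these deviations also remain negligible after conditioning.

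Both parts of the theorem thus hold for the local model, with the same limit law and amplitude. ∎
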